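\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\U}{{\cal U}}
\newcommand{\E}{{\cal E}}
\newcommand{\id}{\mathrm{id}}

\title{A first-order recursion for the shifted coboundary
of ${\cal U}_q(sl_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the twist of Babelon, Bernard and Billey is a
shifted coboundary. We expand both sides of the relation and show that
their coefficients obey the same first-order recursion. The shifted cocycle
condition, the quasi-Hopf structure and the Gervais-Neveu-Felder equation
follow.
\end{abstract}

\section{Introduction}

For $sl_2$, with Cartan generator $H$, the Gervais-Neveu-Felder equation is
\begin{equation}
R_{12}(x)\,R_{13}(xq^{H_2})\,R_{23}(x)=
R_{23}(xq^{H_1})\,R_{13}(x)\,R_{12}(xq^{H_3}).
\label{GNF}
\end{equation}
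It occurs in Liouville theory \cite{GN}, in conformal field theory on the
torus \cite{Fe} and in the Calogero-Moser models \cite{ABB}. Babelon
\cite{Ba} solved it by twisting Drinfeld's $R$-matrix with an explicit
series $F(x)$, which he obtained from another explicit series $M(x)$.
Babelon, Bernard and Billey \cite{BBB} identified the structure behind this
solution: $F(x)$ is the shifted coboundary of $M(x)$, hence a shifted
cocycle, and eq.(\ref{GNF}) is the Yang-Baxter equation of the resulting
quasi-Hopf algebra. The difficult step is the coboundary relation, whose
verification is not written out in \cite{BBB}.

Several proofs have appeared since. The cocycle condition alone follows from
a linear equation which expresses $F(x)$ as an infinite product of
$R$-matrices \cite{ABRR,JKOS}. Buffenoir and Roche \cite{BR}, whose work is
the closest to this note, use that product and a limiting argument to prove
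the coboundary relation for a second infinite product. They then compare the
latter with $M(x)$ in every finite-dimensional representation, by a
transformation of ${}_3\phi_2$ series. Buffenoir, Roche and Terras
\cite{BRT} treat $sl_{n+1}$. Their section 9.3 gives a short construction of
a coboundary for $sl_2$, but it takes as input the cocycle condition, the
quasitriangularity of Drinfeld's $R$-matrix and an auxiliary loop algebra.
The element $M(x)$ was also found by Rosengren \cite{Ro} in connection with
twisted primitive elements, see \cite{St}.

Here we prove the coboundary relation directly for the two original series.
The only tools are the binomial formula for $q$-commuting variables and the
commutator of $E_-$ with $E_+^n$. The proof needs no $R$-matrix, infinite
product, representation or hypergeometric transformation, and the cocycle
condition comes out as a consequence. Section 2 states the result and section
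3 proves it. In section 4 we deduce the quasi-Hopf relations and
eq.(\ref{GNF}). We do not discuss the applications to 6-j symbols and
difference equations given in \cite{BBB}.

\section{The universal formulae}

Let $q$ be an indeterminate, or a nonzero complex number which is not a root
of unity. We write $\{u\}=u-u^{-1}$ and $[n]=\{q^n\}/\{q\}$. The algebra
$\U=\U_q(sl_2)$ has generators $E_\pm$ and $K^{\pm1}=q^{\pm H/2}$, with
\begin{gather*}
KE_\pm=q^{\pm1}E_\pm K,\qquad [E_+,E_-]=\{K^2\}/\{q\},\\
\Delta K=K\otimes K,\qquad
\Delta E_\pm=E_\pm\otimes K+K^{-1}\otimes E_\pm .
\end{gather*}
The two series of \cite{Ba,BBB} are
\begin{align}
M(x)&=\sum_{n,m\ge0}
\frac{(-x)^m\,q^{\frac12n(n-1)+m(n-m)}}
{[n]!\,[m]!\,\prod_{\nu=1}^n\{xq^\nu\}}\;E_+^nE_-^mK^{n+m},
\label{M}\\
F_{12}(x)&=\sum_{k\ge0}
\frac{(-x)^k\{q\}^k}{[k]!\,\prod_{\nu=k}^{2k-1}\{xq^\nu q^{H_2}\}}\;
K^kE_+^k\otimes K^kE_-^k .
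\label{F}
\end{align}
We compute with formal Laurent series in $x$, expanding
$1/\{xu\}=-xu/(1-x^2u^2)$. The general terms above are of order $x^{n+m}$
and $x^{2k}$. Thus $M(x)$ and $F(x)$ are power series with constant term
$1$. In particular they are invertible, and every rearrangement below
involves finitely many terms at each order in $x$. In finite-dimensional
representations the sums over $n,m,k$ terminate, so our identities also hold
there as identities between rational functions of $x$.

\medskip
\noindent{\bf Theorem} \cite{Ba,BBB}.
{\em The series (\ref{M}) and (\ref{F}) satisfy the shifted coboundary
relation
\begin{equation}
\Delta M(x)=F_{12}(x)\,M_1(xq^{H_2})\,M_2(x)
\label{cob}
\end{equation}
and the shifted cocycle condition
\begin{equation}
[(\id\otimes\Delta)F(x)]\,F_{23}(x)=
[(\Delta\otimes\id)F(x)]\,F_{12}(xq^{H_3}).
\label{coc}
\end{equation}
Twisting $\U$, with Drinfeld's $R$-matrix $R^D$, by $F(x)$ gives a
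quasitriangular quasi-Hopf algebra whose associator and $R$-matrix are
\begin{equation}
\Phi(x)=F_{12}^{-1}(xq^{H_3})\,F_{12}(x),\qquad
R(x)=F_{21}^{-1}(x)\,R^D_{12}\,F_{12}(x),
\label{PhiR}
\end{equation}
and $R(x)$ solves eq.(\ref{GNF}).}

\medskip
It is convenient to use the variables
\[
e=E_+K,\qquad f=\{q\}E_-K,\qquad y=xK^2 .
\]
The defining relations become
\begin{gather*}
Ke=q\,eK,\qquad Kf=q^{-1}fK,\qquad fe=q^2ef+q(1-K^4),\\
\Delta e=e_1K_2^2+e_2,\qquad \Delta f=f_1K_2^2+f_2 .
\end{gather*}
In particular, for any series $g(y)$,
\begin{equation}
e\,g(y)=g(q^{-2}y)\,e,\qquad f\,g(y)=g(q^2y)\,f .
\label{shift}
\end{equation}
In these variables eqs.(\ref{M}) and (\ref{F}) read, term by term,
\begin{equation}
M(x)=\sum_{n\ge0}c_n(x)\,e^n\,\E(xq^{2n}f),\qquad
F_{12}(x)=\sum_{k\ge0}e^k\otimes a_k,
\label{MF}
\end{equation}
where $\E(z)=\sum_{m\ge0}z^m/\prod_{i=1}^m(1-q^{2i})$ is the $q$-exponential
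and
\[
c_n(x)=\frac1{[n]!\,\prod_{\nu=1}^n\{xq^\nu\}},\qquad
a_k=\frac1{[k]!\,\prod_{\nu=k}^{2k-1}\{yq^\nu\}}\,(-xf)^k .
\]
We shall use the standard rules
\begin{equation}
\E(q^2z)=(1-z)\,\E(z),\qquad
fe^n=q^{2n}e^nf+[n]\,(q^n-q^{2-n}K^4)\,e^{n-1},
\label{rules}
\end{equation}
and, when $vu=q^2uv$,
\begin{equation}
\frac{(u+v)^N}{[N]!}=\sum_{r+n=N}q^{rn}\,\frac{u^r}{[r]!}\,\frac{v^n}{[n]!},
\qquad \E(u+v)=\E(u)\,\E(v).
\label{binom}
\end{equation}
Eqs.(\ref{MF})--(\ref{binom}) are checked in the Appendix.

\section{Proof of the shifted coboundary relation}

Define
\[
A_n=c_n(x)\,K^nM(xq^n)K^n,\qquad
B_n=\sum_{k+l=n}a_k\,c_l(y),\qquad
d_n=[n]\{yq^n\}.
\]
We shall show that
\begin{align}
\Delta M(x)&=\sum_{n\ge0}e_1^n\,\E(y_2q^{2n}f_1)\,(1\otimes A_n),
\label{expA}\\
F_{12}(x)\,M_1(xq^{H_2})&=\sum_{n\ge0}e_1^n\,\E(y_2q^{2n}f_1)\,(1\otimes B_n),
\label{expB}
\end{align}
and that both sequences $A_n$ and $B_n$ obey the recursion
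\begin{equation}
d_nX_n=(1-xf)\,X_{n-1},\qquad n\ge1 .
\label{rec}
\end{equation}
This proves eq.(\ref{cob}). Indeed, $A_0=M(x)$, $B_0=1$, and $d_n$ is
invertible for $n\ge1$, so that $A_n=B_nM(x)$ for all $n$.

\paragraph{The two expansions.}
Apply eq.(\ref{binom}) with $(u,v)=(e_2,e_1K_2^2)$ for the powers of
$\Delta e$, and with $(u,v)$ proportional to $(f_1K_2^2,f_2)$ for the
exponential. Since $q^{rn}e^rK^{2n}=K^ne^rK^n$, we obtain
\[
\Delta M(x)=\sum_{n,r\ge0}c_n(x)\,c_r(xq^n)\;e_1^n\,K_2^ne_2^rK_2^n\;
\E(y_2q^{2n+2r}f_1)\,\E(xq^{2n+2r}f_2).
\]
Moving the first exponential to the left of $e_2^r$ turns it into
$\E(y_2q^{2n}f_1)$. Moving the second $K_2^n$ to the far right turns the
other exponential into $\E(xq^{n+2r}f_2)$. The sum over $r$ is now
$M_2(xq^n)$, and this is eq.(\ref{expA}).

For eq.(\ref{expB}), multiply $\sum_k e^k\otimes a_k$ by
$M_1(y_2)=\sum_l e_1^l\,\E(y_2q^{2l}f_1)\,c_l(y_2)$. By eq.(\ref{shift}),
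moving the exponential to the left of $1\otimes a_k$ turns it into
$\E(y_2q^{2k+2l}f_1)$. It remains to collect the terms with $k+l=n$.

\paragraph{The recursion for $B_n$.}
Put $a_{-1}=c_{-1}=0$. The definitions and eq.(\ref{shift}) give
\[
d_k\,a_k=-xf\,a_{k-1},\qquad d_l\,c_l(y)=c_{l-1}(y).
\]
With $t(y)=(y+y^{-1})/\{q\}$, we have $d_n=t(q^{2n}y)-t(y)$. Hence
$a_kd_l=(d_{k+l}-d_k)\,a_k$, again by eq.(\ref{shift}). Therefore
\begin{equation}
d_nB_n=\sum_{k+l=n}\big(d_ka_k\,c_l(y)+a_k\,d_lc_l(y)\big)
=-xfB_{n-1}+B_{n-1}.
\label{leib}
\end{equation}

\paragraph{The recursion for $A_n$.}
For $n=1$, eq.(\ref{rec}) is the difference equation
\begin{equation}
\frac{\{yq\}}{\{xq\}}\,KM(xq)K=(1-xf)\,M(x).
\label{diff}
\end{equation}
The general case follows from it: replace $x$ by $xq^{n-1}$, multiply by
$c_{n-1}(x)K^{n-1}$ on the left and by $K^{n-1}$ on the right, and use
$K^{n-1}(1-xq^{n-1}f)=(1-xf)K^{n-1}$.

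To prove eq.(\ref{diff}), write $\E_n=\E(xq^{2n}f)$. The two rules
(\ref{rules}) give
\[
(1-xf)\,e^n\E_n=e^n\E_{n+1}+x[n]\,(q^{2-n}K^4-q^n)\,e^{n-1}\E_n .
\]
We multiply by $c_n(x)=[n+1]\{xq^{n+1}\}\,c_{n+1}(x)$ and sum over $n$,
shifting the index in the second term:
\begin{align*}
(1-xf)\,M(x)
&=\sum_{n\ge0}[n+1]\,c_{n+1}(x)\,
\big(\{xq^{n+1}\}+xq^{1-n}K^4-xq^{n+1}\big)\,e^n\E_{n+1}\\
&=\sum_{n\ge0}\frac{c_n(xq)}{\{xq\}}\;\{yq\}\,q^{-n}K^2\,e^n\E_{n+1}.
\end{align*}
Since $q^{-n}Ke^n\E_{n+1}=e^n\,\E(xq^{2n+1}f)\,K$, this is eq.(\ref{diff}).
The proof of eq.(\ref{cob}) is complete.

\medskip
The same computation gives the inverse of $F(x)$. Let
$C_n=\sum_{k+l=n}a_kc_l(y)(xf)^l$. As in eq.(\ref{leib}), we have
$d_nC_n=-xfC_{n-1}+C_{n-1}\,xf$. Since $C_0=1$, all other $C_n$ vanish, and
we recover the formula of \cite{BBB}:
\[
F_{12}^{-1}(x)=\sum_{l\ge0}e^l\otimes c_l(y)\,(xf)^l .
\]

Two of the relations above have counterparts in earlier work, which we have
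not used. The recursion for $a_k$ has the form of the equation for a singular
vector, familiar from the construction of the twist by intertwiners of Verma
modules \cite{EV}. Eq.(\ref{diff}) reflects the factorization of $M(x)$ into
a lower triangular factor and a series in $xe$ \cite{Ro,BR}, because the
substitution $g(x)\mapsto K^{-1}g(xq)K$ leaves $xe$ fixed.

\section{Application to the quasi-Hopf structure}

The remaining assertions are formal consequences of eq.(\ref{cob}), as was
observed in \cite{BBB}. We include the deduction for completeness.

Let $T=M_1(xq^{H_2+H_3})\,M_2(xq^{H_3})\,M_3(x)$. Using eq.(\ref{cob}) twice
in each line, we get
\begin{align*}
(\Delta\otimes\id)\Delta M(x)&=[(\Delta\otimes\id)F(x)]\,F_{12}(xq^{H_3})\,T,\\
(\id\otimes\Delta)\Delta M(x)&=[(\id\otimes\Delta)F(x)]\,F_{23}(x)\,T .
\end{align*}
In the second line we moved $F_{23}(x)$ past $M_1(xq^{H_2+H_3})$, which is
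allowed because $F_{23}(x)$ commutes with $K_2K_3$. Since $\Delta$ is
coassociative and $T$ is invertible, eq.(\ref{coc}) follows. We denote the
common value of its two sides by $J$.

Drinfeld's $R$-matrix \cite{Dr1} is invertible and satisfies
\[
R^D\Delta(a)=\Delta'(a)R^D,\qquad
(\Delta\otimes\id)R^D=R^D_{13}R^D_{23},\qquad
(\id\otimes\Delta)R^D=R^D_{13}R^D_{12},
\]
where $\Delta'$ is the opposite coproduct. Consequently
$R^D_{12}R^D_{13}R^D_{23}=R^D_{23}R^D_{13}R^D_{12}$. Formulae containing
$R^D$ may be read in tensor products of spin $j$ representations. They may
equally be read in the $h$-adic algebra with $q=\exp h$, since the
coefficients of the series (\ref{M}) and (\ref{F}) are regular at $q=1$.

By Drinfeld's twisting construction \cite{Dr2}, any invertible $F$ with
$(\epsilon\otimes\id)F=(\id\otimes\epsilon)F=1$, where $\epsilon$ is the
counit, defines a quasitriangular quasi-Hopf algebra with coproduct
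$F^{-1}\Delta(\cdot)F$, $R$-matrix $F_{21}^{-1}R^DF_{12}$ and associator
\[
\Phi=F_{23}^{-1}\,[(\id\otimes\Delta)F]^{-1}\,[(\Delta\otimes\id)F]\,F_{12}.
\]
The series (\ref{F}) satisfies the counit condition because
$\epsilon(E_\pm)=0$. For this series, eq.(\ref{coc}) gives
\[
\Phi(x)=J^{-1}\,[(\Delta\otimes\id)F(x)]\,F_{12}(x)
=F_{12}^{-1}(xq^{H_3})\,F_{12}(x),
\]
which proves eq.(\ref{PhiR}). It follows that
$R_{12}(xq^{H_3})=\Phi_{213}(x)R_{12}(x)\Phi_{123}^{-1}(x)$. The twisted
coproduct $\Delta_x$ is coassociative up to a shift:
\[
(\id\otimes\Delta_x)\Delta_x(a)
=J^{-1}\,[(\Delta\otimes\id)\Delta(a)]\,J
=(\Delta_{xq^{H_3}}\otimes\id)\Delta_x(a).
\]
Here $(\Delta_{xq^{H_3}}\otimes\id)\,b$ stands for
$F_{12}^{-1}(xq^{H_3})\,[(\Delta\otimes\id)b]\,F_{12}(xq^{H_3})$.

Finally, let $J_{ijk}$ denote $J$ with its three factors placed in the spaces
$i,j,k$. The two expressions for $J$, together with $R^D\Delta=\Delta'R^D$,
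give
\[
R^D_{jk}\,J_{ijk}=J_{ikj}\,R_{jk}(x),\qquad
R^D_{ij}\,J_{ijk}=J_{jik}\,R_{ij}(xq^{H_k}).
\]
Three applications of these rules yield each of the identities
\begin{align*}
R^D_{12}R^D_{13}R^D_{23}\,J_{123}
&=J_{321}\,R_{12}(x)\,R_{13}(xq^{H_2})\,R_{23}(x),\\
R^D_{23}R^D_{13}R^D_{12}\,J_{123}
&=J_{321}\,R_{23}(xq^{H_1})\,R_{13}(x)\,R_{12}(xq^{H_3}).
\end{align*}
The left-hand sides are equal. This proves eq.(\ref{GNF}) and completes the
proof of the theorem. Two applications of the same rules give the
quasitriangularity relations in the form found in \cite{BBB}:
\begin{align*}
(\Delta_x\otimes\id)R(x)
&=J_{312}^{-1}\,R^D_{13}R^D_{23}\,J_{123}\,\Phi_{123}(x)
=R_{13}(xq^{H_2})\,R_{23}(x)\,\Phi_{123}(x),\\
(\id\otimes\Delta_x)R(x)
&=\Phi_{231}^{-1}(x)\,J_{231}^{-1}\,R^D_{13}R^D_{12}\,J_{123}
=\Phi_{231}^{-1}(x)\,R_{13}(x)\,R_{12}(xq^{H_3}).
\end{align*}

\section{Appendix}

We check the elementary formulae of section 2. The relations
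$KE_\pm=q^{\pm1}E_\pm K$ and $1-q^{2i}=-q^i\{q\}[i]$ give
\[
(E_\pm K)^n=q^{\pm\frac12n(n-1)}E_\pm^nK^n,\qquad
\E(z)=\sum_{m\ge0}\frac{(-1)^mq^{-\frac12m(m+1)}}{\{q\}^m\,[m]!}\,z^m .
\]
Hence the $m$-th term of $e^n\E(xq^{2n}f)$ is
$(-x)^mE_+^nE_-^mK^{n+m}/[m]!$ multiplied by $q$ to the power
\[
\tfrac12n(n-1)-\tfrac12m(m-1)-nm+2nm-\tfrac12m(m+1)
=\tfrac12n(n-1)+m(n-m),
\]
in agreement with eq.(\ref{M}). Since $K\otimes K$ commutes with
$E_+\otimes E_-$, we also have
$e^k\otimes f^k=\{q\}^kK^kE_+^k\otimes K^kE_-^k$. This proves eq.(\ref{MF}).

The first rule in eq.(\ref{rules}) is a comparison of the coefficients of
$z^m$. For the second, move $f$ through $e^n$ one factor at a time:
\[
fe^n-q^{2n}e^nf=\sum_{i=0}^{n-1}q^{2i+1}e^i(1-K^4)\,e^{n-1-i}
=\sum_{i=0}^{n-1}\big(q^{2i+1}-q^{1-2i}K^4\big)\,e^{n-1}.
\]
The two geometric sums are $q^n[n]$ and $q^{2-n}[n]$.

The binomial formula in eq.(\ref{binom}) follows by induction on $N$: multiply
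on the left by $u+v$ and use $[r+n]=q^{-n}[r]+q^r[n]$. Inserting it in the
above expression for $\E$ gives $\E(u+v)=\E(u)\E(v)$, because
$(r+n)(r+n+1)-2rn=r(r+1)+n(n+1)$.

\end{document}
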